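\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\lleq}{\mathrel{\triangleleft}}
\newcommand{\lu}{\preccurlyeq_{LU}}
\newcommand{\simu}[1]{\sqsubseteq^{LU}_{#1}}
\newcommand{\aslu}{\preccurlyeq^{LU}_{\Aa}}
\newcommand{\down}[1]{{\downarrow_{#1}}}
\renewcommand{\wp}{\operatorname{wp}}

\title{A short proof for zone enumeration in timed automata\\
with diagonal constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

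\begin{document}
\maketitle

\begin{abstract}
Reachability in timed automata is usually decided by enumerating zones.
Gastin, Mukherjee and Srivathsan gave a simulation relation that makes
this enumeration sound, complete and terminating when guards contain
diagonal constraints. Their proof rests on two earlier theorems: the
$LU$-simulation is finite, and it can be tested in quadratic time.

We give a short proof that assumes neither theorem. Closure of zones
under pointwise minimum and maximum gives an explicit formula for the
valuations simulated by a zone. Both termination and the simulation test
are read off this formula.
\end{abstract}

\section{Introduction}

A timed automaton~\cite{AD94} is a finite automaton with real-valued
\emph{clocks}, which its transitions can test and reset. The
\emph{reachability} problem asks whether some run ends in an accepting
state. Tools answer it by a forward search over \emph{zones}, which are
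sets of clock valuations cut out by bounds on clocks and on their
differences. Infinitely many zones may be reachable, so the search needs
a stopping rule.

The classical rule enlarges each zone to a member of a finite family.
Bouyer~\cite{Bou04} showed that this cannot be made sound for all automata
whose guards contain \emph{diagonal constraints} such as $x-y\le 3$.
Gastin, Mukherjee and Srivathsan~\cite{GMS19} leave zones unchanged, and
discard a zone when it is simulated by one seen earlier. Their simulation
$\aslu$ is defined from a set of constraints $\Gg(q)$ at each state $q$.
Their main theorem says that these sets are computable, and that the
resulting search is sound, complete and terminating. This paper gives a
simpler proof of that theorem.

\medskip\noindent\emph{Related work.}
The difficulty lies in the \emph{down-set} of a zone, that is, the set of
valuations simulated by its members. One has to show that there are
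finitely many down-sets, and to test whether a zone is contained in one.
In~\cite{GMS19} both tasks are reduced to the diagonal-free
$LU$-simulation. Its finiteness is then quoted from Behrmann, Bouyer,
Larsen and Pel\'anek~\cite{BBLP06}, and its test from Herbreteau,
Srivathsan and Walukiewicz~\cite{HSW16}. The proof of that test introduces
$LU$-regions, defined through integer and fractional parts, and analyses
their distance graphs.

For closely related simulations there are more direct
proofs~\cite{GMS18,AGGS24,AGGJS23}. They encode the valuations that
simulate a given one as a distance graph, and study the negative cycles
this graph forms with a zone. Finiteness takes a further argument, which
in~\cite{GMS18,AGGJS23} uses a region-like equivalence of finite index.
The area is surveyed in~\cite{BGHSS22}. It is also the subject of
Mukherjee's thesis~\cite{Muk}, which we have not consulted.

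\medskip\noindent\emph{Our contributions.}
We construct the simulating valuation directly, as a maximum of minima of
points that each meet just two of the requirements. This shows that the
$LU$ down-set of a zone is obtained by relaxing each tight constraint of
the zone separately (Proposition~\ref{prop:down}). There are only finitely
many relaxed constraints, which gives termination and the main theorem
(Theorem~\ref{thm:main} in Section~\ref{sec:sim}). Each relaxed constraint
is checked by two comparisons, which gives the simulation test with the
same complexity as in~\cite{GMS19} (Section~\ref{sec:algo}). One
proposition thus replaces both quoted theorems. The proof uses no regions,
fractional parts, extrapolations or analysis of negative cycles. It
assumes only the textbook properties of zones in Fact~\ref{fact:dbm},
which are needed to run the search in any case.

We also give direct proofs of two further theorems of~\cite{GMS19}, on
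which the main theorem does not depend: NP-completeness of the test (end
of Section~\ref{sec:algo}) and the extension to general updates
(Section~\ref{sec:updates}).

Several ingredients are borrowed. The simulation, the search and the
reduction to subsets of diagonals are those of~\cite{GMS19}, and the
treatment of one constraint at a time follows~\cite{GMS20}. That two
clocks suffice to refute an $LU$-simulation was discovered
in~\cite{HSW16}. Proposition~\ref{prop:down} is a pointwise form of that
criterion; see~\cite{BSV25} for a related description derived from it.
The thresholds in Lemma~\ref{lem:finite} are those of
$LU$-extrapolation~\cite{BBLP06}. The closure properties of zones are well
known (see e.g.~\cite{AFGKL}). The max--min construction is familiar from
the lattice proof of the Stone--Weierstrass theorem, and the reduction of
a sublattice to pairs of coordinates appears in~\cite{Top76}. Our
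contribution is to use this construction in place of the earlier
machinery.

\section{Preliminaries}

Fix a finite non-empty set $X$ of clocks and let $X_0=X\cup\{0\}$. A
\emph{valuation} is a map $v\colon X_0\to\RR_{\ge0}$ with $v(0)=0$. For
$\delta\ge0$, the valuation $v+\delta$ adds $\delta$ to every clock of
$X$. For $R\subseteq X$, the valuation $[R]v$ sets the clocks of $R$ to
zero. The symbol $\lleq$ stands for $<$ or $\le$.

An \emph{atom} is an \emph{upper bound} $x\lleq c$ or a \emph{lower bound}
$c\lleq x$, with $x\in X$ and $c\in\Nat$, or a \emph{diagonal}
$x-y\lleq c$, with distinct $x,y\in X$ and $c\in\Int$. A \emph{guard} is a
finite conjunction of atoms, which we identify with its set of atoms.

A \emph{timed automaton} $\Aa=(Q,X,q_0,T,F)$ has a finite set of states
$Q$, an initial state $q_0$, accepting states $F\subseteq Q$, and a finite
set $T$ of transitions $(q,g,R,q_1)$, where $g$ is a guard and
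$R\subseteq X$. From a \emph{configuration} $(q,v)$, a \emph{delay} leads
to $(q,v+\delta)$. A transition $(q,g,R,q_1)$ with $v\models g$ leads to
$(q_1,[R]v)$. The reachability problem asks whether such steps lead from
$(q_0,\mathbf0)$ to a configuration whose state is in $F$. We assume
$q_0\notin F$, the other case being trivial.

\subsubsection*{Zones and simulations}

A \emph{difference constraint} has the form $x-y\lleq c$, with
$x,y\in X_0$ and $c\in\Int$. A \emph{zone} is the set of valuations
satisfying a finite conjunction of difference constraints. We write
$Z\wedge g$ for the part of $Z$ that satisfies $g$. The initial zone is
$Z_0=\{\mathbf0+\delta\mid\delta\ge0\}$. The \emph{successor} of a node
$(q,Z)$ along $(q,g,R,q_1)$ is $(q_1,Z_1)$, where
$Z_1=\{[R]v+\delta\mid v\in Z\wedge g,\ \delta\ge0\}$.

Let $Z$ be a non-empty zone and $x,y\in X_0$. If
$c=\sup_{u\in Z}(u(x)-u(y))$ is finite, we call $x-y\lleq c$ a \emph{tight
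constraint} of $Z$, where $\lleq$ is $\le$ if the supremum is attained and
$<$ otherwise. The table of tight constraints is the canonical difference
bound matrix (DBM) of $Z$.

\begin{fact}[\cite{Dil89,BY04}; see also {\cite[Section~3.2]{BGHSS22}}]
\label{fact:dbm}
Tight constraints have integer constants. Emptiness of a zone, and the
canonical DBM of a non-empty zone, are computable in polynomial time.
After adding one constraint to a canonical DBM, both can be recomputed in
$\Oo(|X|^2)$ operations. Zones are effectively closed under intersection,
reset, time elapse and projection onto a subset of the clocks.
\end{fact}

A \emph{simulation} is a preorder on configurations, relating only
configurations with the same state, with the following property: if
$(q,v)$ is below $(q,w)$, then every delay or transition from $(q,v)$ can
also be taken from $(q,w)$, and the two results are related in the same
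order. A preorder $\preccurlyeq$ on valuations gives each zone a
\emph{down-set}
${\downarrow}Z=\{v\mid v\preccurlyeq w\text{ for some }w\in Z\}$. We write
$Z\preccurlyeq Z'$ for $Z\subseteq{\downarrow}Z'$. The preorder is
\emph{finite} if only finitely many sets are down-sets of zones.

\medskip\noindent\emph{Reachability algorithm using simulations.}
Suppose a preorder $\preccurlyeq_q$ is given at each state $q$. The search
stores nodes in two lists. At the start, Waiting holds $(q_0,Z_0)$ and
Passed is empty. Two steps are then repeated.
\begin{description}
\item[Step 1.] Answer ``unreachable'' if Waiting is empty. Otherwise move
some node $(q,Z)$ from Waiting to Passed.
\item[Step 2.] Go through the successors $(q_1,Z_1)$ of $(q,Z)$ with
$Z_1\ne\emptyset$. If $q_1\in F$, answer ``reachable''. Otherwise put
$(q_1,Z_1)$ in Waiting, unless $Z_1\preccurlyeq_{q_1}Z'$ for some node
$(q_1,Z')$ in either list.
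\end{description}

\section{The simulation relation and its down-sets}
\label{sec:sim}

We first recall the relation of~\cite{GMS19} and check that it is a
simulation. We then compute its down-sets and deduce the main theorem.

\begin{definition}[state based guards~\cite{GMS19}]
\label{def:guards}
Given an atom $\varphi$ and $R\subseteq X$, replace the clocks of $R$ by
$0$ in $\varphi$, reading $x-0\lleq c$ as $x\lleq c$ and $0-y\lleq c$ as
$-c\lleq y$. The set $\wp(\varphi,R)$ consists of the result if it is an
atom, and is empty otherwise. The sets $\Gg(q)$ form the least family such
that, for every transition $(q,g,R,q_1)$,
\[
g\subseteq\Gg(q)\qquad\text{and}\qquad
\wp(\varphi,R)\subseteq\Gg(q)\ \text{ for all }\varphi\in\Gg(q_1).
\]
\end{definition}

A result that is not an atom either mentions no clock or compares a clock
with a negative number. Its truth value is therefore the same at all
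valuations.

\begin{definition}[the relations $\lu$, $\simu{\Gg}$ and
$\aslu$~\cite{BBLP06,GMS19}]
\label{def:sim}
Let $\Gg$ be a finite set of atoms. For $x\in X$, let $L(x)$ and $U(x)$ be
the largest constants among the lower and upper bounds on $x$ in $\Gg$,
respectively, with $\max\emptyset=-\infty$. Write $v\lu w$ if for every
$x\in X$,
\begin{align}
w(x)\ge v(x)\quad&\text{or}\quad w(x)>L(x),\tag{$\mathrm L_x$}\\
w(x)\le v(x)\quad&\text{or}\quad v(x)>U(x).\tag{$\mathrm U_x$}
\end{align}
Write $v\simu{\Gg}w$ if in addition $w$ satisfies every diagonal of $\Gg$
that $v$ satisfies. The down-sets for these two relations are denoted
$\down{LU}Z$ and $\down{\Gg}Z$. Finally, $(q,v)\aslu(q,w)$ means
$v\simu{\Gg(q)}w$.
\end{definition}

\begin{lemma}
\label{lem:sim}
The sets $\Gg(q)$ are finite and computable, and $\aslu$ is a simulation.
\end{lemma}

\begin{proof}
The operation $\wp$ preserves the absolute value of the constant. So only
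finitely many atoms can arise, and applying the rules of
Definition~\ref{def:guards} until nothing changes computes the sets.

By definition, $v\simu{\Gg}w$ holds exactly when each $\varphi\in\Gg$
meets the condition for its kind:
\begin{equation}\label{eq:atoms}
\begin{array}{ll}
\varphi\text{ is }x\lleq c: & v(x)\le c\ \Rightarrow\ w(x)\le v(x),\\
\varphi\text{ is }c\lleq x: & w(x)\le c\ \Rightarrow\ v(x)\le w(x),\\
\varphi\text{ is a diagonal}: & v\models\varphi\ \Rightarrow\ w\models\varphi.
\end{array}
\end{equation}
Each condition is reflexive and transitive. (In the first, $v(x)\le c$
forces $w(x)\le c$, so the premise passes along a chain. The second is the
first with $v$ and $w$ exchanged.) Each survives a common delay, since a
delay preserves differences and cannot make a false premise true. Each
also ensures that $v\models\varphi$ implies $w\models\varphi$.

Now let $v\simu{\Gg(q)}w$, and let $(q,g,R,q_1)$ be a transition with
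$v\models g$. Then $w\models g$, because $g\subseteq\Gg(q)$. We check
\eqref{eq:atoms} for $[R]v$, $[R]w$ and $\varphi\in\Gg(q_1)$. If $\varphi$
bounds a clock in $R$, the two valuations agree on that clock. If it bounds
a clock outside $R$, the two values are unchanged and $\varphi\in\Gg(q)$.
If $\varphi$ is a diagonal, let $\psi$ be the result of replacing the
clocks of $R$ by $0$. We need $v\models\psi\Rightarrow w\models\psi$, and
this holds because $\psi$ is in $\Gg(q)$ or has a constant truth value.
\end{proof}

To compute down-sets, we let the coordinate $0$ move like the others. A
\emph{shift} of a point of $\RR^{X_0}$ adds one real number to all its
coordinates. Let $\widehat Z$ be the set of shifts of points of a zone
$Z$, so that $Z=\{w\in\widehat Z\mid w(0)=0\}$.

\begin{lemma}
\label{lem:lattice}
The set $\widehat Z$ is closed under shifts and under pointwise minimum
and maximum.
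\end{lemma}

\begin{proof}
It is the solution set in $\RR^{X_0}$ of the constraints defining $Z$,
together with $0-x\le0$ for $x\in X$. Shifts do not affect difference
constraints. If $a(x)\lleq a(y)+c$ and $b(x)\lleq b(y)+c$, then
$\max(a(x),b(x))\lleq\max(a(y),b(y))+c$, and likewise for $\min$.
\end{proof}

Fix $\Gg$ and set $L(0)=U(0)=0$. The \emph{relaxation} of a difference
constraint $x-y\lleq c$ is the condition
\begin{equation}\label{eq:relax}
x-y\lleq c\quad\text{or}\quad y>\min\bigl(U(y),\,L(x)-c\bigr).
\end{equation}
The next proposition is the core of the proof.

\begin{proposition}
\label{prop:down}
Let $Z$ be a non-empty zone. A valuation $v$ is in $\down{LU}Z$ if and
only if it satisfies the relaxation of every tight constraint of $Z$.
\end{proposition}

\begin{proof}
Fix $v$, and read $(\mathrm L_x)$ and $(\mathrm U_x)$ as conditions on a
point $w\in\RR^{X_0}$, for all $x\in X_0$. Both depend only on $w(x)$. The
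first stays true when $w(x)$ increases, and the second when it decreases.
For $x=0$ they say together that $w(0)=0$. Hence $v\in\down{LU}Z$ if and
only if some $w\in\widehat Z$ satisfies all these conditions.

This happens if and only if, for every pair $(x,y)\in X_0^2$, some
$w_{xy}\in\widehat Z$ satisfies the two conditions $(\mathrm L_x)$ and
$(\mathrm U_y)$. One direction is trivial. For the other, take
\[
w=\max_{x\in X_0}\ \min_{y\in X_0}\ w_{xy},
\]
which is in $\widehat Z$ by Lemma~\ref{lem:lattice}. It satisfies
$(\mathrm L_x)$ because $w(x)\ge\min_y w_{xy}(x)$, and it satisfies
$(\mathrm U_y)$ because $w(y)\le\max_x w_{xy}(y)$.

It remains to see when $w_{xy}$ exists. If $v(y)>U(y)$, then
$(\mathrm U_y)$ always holds, and any point of $Z$ shifted far enough
upwards will do. Otherwise $(\mathrm U_y)$ says $w_{xy}(y)\le v(y)$, and
by shifting upwards we may require equality. The candidates are then the
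points $u\in Z$ shifted by $v(y)-u(y)$, and for these $(\mathrm L_x)$
reads
\[
u(x)-u(y)\ge v(x)-v(y)\quad\text{or}\quad u(x)-u(y)>L(x)-v(y).
\]
If $x-y$ is unbounded above on $Z$, such a $u$ exists. If $Z$ has the
tight constraint $x-y\lleq c$, such a $u$ exists exactly when
$v(x)-v(y)\lleq c$ or $L(x)-v(y)<c$. Together with the case $v(y)>U(y)$,
this is \eqref{eq:relax}.
\end{proof}

For example, let $Z$ be $x=y$, with $L$ and $U$ equal to $1$ on both
clocks. The non-trivial relaxations are ``$x\le y$ or $y>1$'' and
``$y\le x$ or $x>1$''. So $\down{LU}Z$ is the union of $Z$ and the
quadrant $x,y>1$.

\begin{lemma}
\label{lem:finite}
For every finite set of atoms $\Gg$, the preorders $\lu$ and $\simu{\Gg}$
are finite.
\end{lemma}

\begin{proof}
Consider \eqref{eq:relax} as a condition on valuations. If $L(x)$ or
$U(y)$ is $-\infty$, or if $c>L(x)$, the minimum is negative and the
condition always holds. Otherwise, if $c<-U(y)$, the minimum is $U(y)$,
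and the first disjunct implies $y\ge-c>U(y)$. The condition is then just
$y>U(y)$. This leaves the finitely many integers $c$ with
$-U(y)\le c\le L(x)$. So relaxations define finitely many sets of
valuations. By Proposition~\ref{prop:down}, each $\down{LU}Z$ is empty or
an intersection of such sets, and hence $\lu$ is finite.

Let $D$ be the set of diagonals in $\Gg$, and let $D(v)$ consist of those
satisfied by $v$. By Definition~\ref{def:sim},
\begin{equation}\label{eq:diag}
v\in\down{\Gg}Z\iff v\in\down{LU}\bigl(Z\wedge D(v)\bigr).
\end{equation}
Thus $\down{\Gg}Z$ is determined by the tuple
$\bigl(\down{LU}(Z\wedge S)\bigr)_{S\subseteq D}$, which has finitely many
possible values.
\end{proof}

Proposition~\ref{prop:down} also gives the test between zones, as we show
in the next section. The rest is the usual argument for a search pruned by
a simulation.

\begin{theorem}[Gastin, Mukherjee and Srivathsan~\cite{GMS19}]
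\label{thm:main}
For every timed automaton $\Aa$, the sets $\Gg(q)$ are computable, and the
zone search pruned by $\aslu$ is a sound, complete and terminating
procedure for reachability.
\end{theorem}

\begin{proof}
The sets $\Gg(q)$, the successors and the pruning test are computable by
Lemma~\ref{lem:sim}, Fact~\ref{fact:dbm} and Theorem~\ref{thm:test},
respectively.

\emph{Termination.} A newly stored zone lies in its own down-set, but not
in the down-set of any zone stored earlier at the same state. The zones
stored at one state therefore have distinct down-sets. By
Lemma~\ref{lem:finite} finitely many nodes are stored, and each is
processed at most once.

\emph{Soundness.} By induction on successors, $(q,v)$ is reachable
whenever $(q,Z)$ is a computed node and $v\in Z$. So the answer
``reachable'' is correct.

\emph{Completeness.} Suppose the answer is ``unreachable'', so that every
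stored node has been processed. Let $I$ consist of the configurations
$(q,v)$ with $v\in\down{\Gg(q)}Z$ for some stored node $(q,Z)$. It
contains $(q_0,\mathbf0)$, and none of its states is accepting. It
suffices to show that no step leaves $I$. Let $v\simu{\Gg(q)}w\in Z$ with
$(q,Z)$ stored. By Lemma~\ref{lem:sim}, a step from $(q,v)$ is matched
from $(q,w)$. A delay keeps $w$ in $Z$, as computed zones are closed under
delays. A transition takes $w$ into a non-empty successor of $(q,Z)$,
which is stored or simulated by a stored node. By transitivity, the step
from $(q,v)$ ends in $I$ in both cases.
\end{proof}

\section{Algorithm for $Z\simu{\Gg}Z'$}
\label{sec:algo}

We begin with the diagonal-free test, first obtained in~\cite{HSW16}.
Zones are given by canonical DBMs or marked as empty, and the bounds $L,U$
are precomputed.

\begin{lemma}
\label{lem:test}
Whether $Z\lu Z'$ can be decided in $\Oo(|X|^2)$ operations.
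\end{lemma}

\begin{proof}
The answer is immediate if a zone is empty. Otherwise, by
Proposition~\ref{prop:down}, we must check that at most $|X_0|^2$
relaxations hold throughout $Z$. Each is trivially true or has the form
``$x-y\lleq c$ or $0-y<-k$'' with $k\in\Int$.

Such a disjunction holds throughout $Z$ only if one of its disjuncts does.
Indeed, suppose $a\in Z$ violates the first and $b\in Z$ violates the
second. Shift both so that their $y$-coordinates are zero, and take their
maximum. This point of $\widehat Z$ violates both disjuncts, and so does
its shift in $Z$. Finally, whether a difference constraint holds
throughout $Z$ is decided by one comparison with the canonical DBM of $Z$.
\end{proof}

\begin{theorem}
\label{thm:test}
Let $D$ be the set of diagonals in $\Gg$, and let $d=|D|$. Then
$Z\simu{\Gg}Z'$ if and only if $Z\wedge S\lu Z'\wedge S$ for every
$S\subseteq D$. This can be decided in $\Oo(2^d|X|^2)$ operations.
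\end{theorem}

\begin{proof}
If $v\models S$ and $v\simu{\Gg}w$, then $w\models S$. This gives the
forward implication. For the converse, given $v\in Z$, take $S=D(v)$ and
apply \eqref{eq:diag} to $Z'$. To decide the condition, visit the subsets
of $D$ depth first, obtaining each from its parent by adding one diagonal.
Each subset costs $\Oo(|X|^2)$ operations, by Fact~\ref{fact:dbm} and
Lemma~\ref{lem:test}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection*{Hardness of the test}

In~\cite{GMS19}, hardness is transferred from another simulation, for
which it was proved in~\cite{GMS18}. We reduce from satisfiability
directly, following the pattern of the classical reduction to paths that
avoid forbidden pairs~\cite{GMO76}.

\begin{theorem}
Given $Z$, $Z'$ and $\Gg$, it is NP-complete to decide whether
$Z\simu{\Gg}Z'$ fails.
\end{theorem}

\begin{proof}
For membership, guess the set $S$ of Theorem~\ref{thm:test}.

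For hardness, take a CNF formula with clauses $C_i$, indexed by
$i\in\Int/m\Int$. Use a clock $s_i$ for each clause, clocks $z_p$ and
$z_{\neg p}$ for each variable $p$, and clocks $a_o,b_o$ for each
occurrence $o$ of a literal. Let $\Gg$ consist of the diagonals
$a_o-b_o<0$. For each occurrence $o$, say of the literal $\ell$ in $C_i$,
impose
\[
a_o=z_\ell,\ \ b_o=z_{\neg\ell}\ \text{ in }Z,
\qquad\qquad
a_o=s_i,\ \ b_o=s_{i+1}\ \text{ in }Z'.
\]
As $\Gg$ contains no bounds, $\lu$ relates any two valuations. By
Theorem~\ref{thm:test}, the test fails exactly when some $S\subseteq\Gg$
has $Z\wedge S\ne\emptyset$ and $Z'\wedge S=\emptyset$.

View $S$ as a set of occurrences. On $Z$ its members say
$z_\ell<z_{\neg\ell}$, so $Z\wedge S\ne\emptyset$ exactly when $S$
contains no two opposite literals. On $Z'$ they say $s_i<s_{i+1}$, so
$Z'\wedge S=\emptyset$ exactly when the whole cycle of inequalities is
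present, that is, when $S$ meets every clause. A set with both properties
exists if and only if the formula is satisfiable.
\end{proof}

\section{Extension to updateable timed automata}
\label{sec:updates}

An \emph{update} $up$ simultaneously assigns to each clock $x$ an
expression $up(x)$, which is either a constant $e\in\Nat$, or $y+e$ with
$y\in X$ and $e\in\Int$. In an \emph{updateable timed automaton}, a
transition $(q,g,up,q_1)$ leads from $(q,v)$ to $(q_1,up(v))$, provided
that $v\models g$ and $up(v)$ has no negative coordinate. Successors of
zones are still computable zones: add fresh clocks $x'=up(x)$ to
$Z\wedge g$, project onto them, and let time elapse.

\begin{definition}[state based guards for updates~\cite{GMS19}]
\label{def:updates}
Substitute $up(x)$ for each clock $x$ in an atom $\varphi$, and collect
the constants. The set $\wp(\varphi,up)$ consists of the result if it is
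an atom, and is empty otherwise. The sets $\Gg(q)$ form the least family
such that, for every transition $(q,g,up,q_1)$, the set $\Gg(q)$ contains
$g$ and contains $\wp(\varphi,up)$ for all
$\varphi\in\Gg(q_1)\cup\{0\le x\mid x\in X\}$.
\end{definition}

As before, a discarded result has a constant truth value on valuations.
The sets $\Gg(q)$ may now be infinite.

\begin{theorem}
For an updateable timed automaton, it is decidable whether all sets
$\Gg(q)$ are finite. If they are, the conclusion of
Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
\emph{Deciding finiteness.} Call a pair $(q,\varphi)$ \emph{initial} if
Definition~\ref{def:updates} puts $\varphi$ in $\Gg(q)$ on account of a
guard or of a constraint $0\le x$. Then $\varphi\in\Gg(q)$ exactly when a
chain of $\wp$ steps leads from an initial pair to $(q,\varphi)$. The
\emph{size} of a pair is the absolute value of its constant, and its
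\emph{type} is the pair with that constant erased. Let $N$ be the number
of types, let $M$ bound the initial sizes, and let $W$ be twice the
largest $|e|$ in an update. One step changes the size by at most $W$.

We claim that a pair of size greater than $M+NW$ forces some $\Gg(q)$ to
be infinite. In a chain leading to it, more than $N$ pairs are larger than
all their predecessors. Two of these have the same type, with constants
$c$ and then $c'$, where $|c'|>|c|$. A bound never becomes a diagonal or a
bound of the other kind. So between these two pairs the atoms are all
diagonals, all upper bounds or all lower bounds. Apply the same steps
again, starting from the later pair. This produces the same types, with
$c'-c$ added to every constant. No result is discarded: diagonals allow
any integer, and for bounds we have $c'>c\ge0$. Repeating gives infinitely
many pairs, which proves the claim.

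We therefore generate pairs until no new one appears or a size exceeds
$M+NW$. One of the two must happen. This decides finiteness, and computes
the sets when they are finite.

\emph{Correctness of the search.} Only the transition case of
Lemma~\ref{lem:sim} needs to be redone. Let $v\simu{\Gg(q)}w$, and let
$(q,g,up,q_1)$ be enabled at $v$. Then $w\models g$. For
$\varphi\in\Gg(q_1)\cup\{0\le x\mid x\in X\}$, the substituted constraint
is in $\Gg(q)$ or has a constant truth value. Hence $up(v)\models\varphi$
implies $up(w)\models\varphi$. This shows that $up(w)$ is a valuation, and
gives \eqref{eq:atoms} for the diagonals of $\Gg(q_1)$.

Finally, let $\varphi\in\Gg(q_1)$ be a bound on $x$ with constant $c$. If
$up(x)$ is a constant, then $up(v)$ and $up(w)$ agree on $x$. If
$up(x)=y+e$, then \eqref{eq:atoms} for $up(v),up(w)$ is the same condition
for $v,w$, with clock $y$ and constant $c-e$. It is vacuous when $c-e<0$.
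Otherwise it holds because the substituted atom is in $\Gg(q)$.
\end{proof}

\section{Conclusion}

We have reproved that zone enumeration with the simulation
of~\cite{GMS19} decides reachability in the presence of diagonal
constraints, with the same relation and the same bound on the cost of a
test. The max--min construction reduces the existence of a simulating
valuation to one question about each entry of a canonical DBM, and both
termination and the test follow from the answers. It would be interesting
to know whether this construction also shortens the proofs for event-clock
and generalized timed automata~\cite{AGGS24,AGGJS23}, where clocks can be
negative or infinite and termination depends on which zones are reachable.

\end{document}
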